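\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\ho}{{\mathfrak o}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Torsion in the cohomology of arithmetic hyperbolic 3-manifolds]
{A short proof of the growth of torsion in the cohomology of arithmetic
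hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marshall and M\"uller determined the growth rate of the second cohomology of a
closed arithmetic hyperbolic $3$-manifold with coefficients in lattices in the
even symmetric powers of $\C^2$. We give a short proof of their theorem,
including the asymptotic formula for the Reidemeister torsion on which it
rests. We deduce that formula from the Cheeger--M\"uller theorem and the
maximum principle, without the trace formula, the Plancherel formula or
dynamical zeta functions. The first and third cohomology groups are bounded by
evaluating two determinants.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an arithmetic group and $M$ a $\Gamma$-stable lattice in a
rational representation. The groups $H^q(\Gamma,M)$ are finitely generated, and
their torsion can be very large even when their rank is zero. Bergeron and
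Venkatesh \cite{BV} exhibited this by fixing $M$ and shrinking $\Gamma$.
Marshall and M\"uller \cite{MaM} did so for hyperbolic $3$-manifolds by fixing
$\Gamma$ and letting the weight of $M$ grow. Our aim is to simplify the proof
of the latter result.

The setting is the following. Let $F\subset\C$ be an imaginary quadratic field,
$D$ a quaternion division algebra over $F$, and $\ho$ an order in $D$. An
identification $D\otimes_F\C=M_2(\C)$ makes the group $\ho^1$ of elements of
reduced norm one a discrete cocompact subgroup of $\SL(2,\C)$. We fix a torsion
free subgroup $\Gamma\subset\ho^1$ of finite index and put
$X=\Gamma\bs\bH^3$. By a lattice in $V_{2k}=S^{2k}(\C^2)$ we mean the $\Z$-span
of an $\R$-basis. A $\Gamma$-stable lattice $M_{2k}\subset V_{2k}$ defines a
local system $\cM_{2k}$ on $X$, whose cohomology is finite for $k\ge1$ by
\cite[Chapter VII, Theorem 6.7]{BW}. (For $k\ge3$ we shall see this directly.)
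All implied constants below are independent of $k$ and $M_{2k}$. The main
theorem of \cite{MaM} reads as follows.

\begin{theo}\label{thm-main}
Let $M_{2k}\subset V_{2k}$, $k\ge2$, be arbitrary $\Gamma$-stable lattices.
Then
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{\log|H^2(X,\cM_{2k})|}{k^2}=\frac{2}{\pi}\vol(X),
\end{equation}
and, uniformly in the lattices,
\begin{equation}\label{small}
\log|H^q(X,\cM_{2k})|\ll k\log k,\qquad q=1,3.
\end{equation}
\end{theo}

As in \cite{MaM}, the limit \eqref{limit} comes from \eqref{small} and a
formula for the alternating sum.

\begin{theo}\label{thm-alt}
As $k\to\infty$,
\[
\sum_{q=1}^3(-1)^q\log|H^q(X,\cM_{2k})|=\frac{2}{\pi}\vol(X)k^2+O(k).
\]
\end{theo}

In \cite{MaM}, Theorem \ref{thm-alt} is obtained by quoting M\"uller's
asymptotic formula for the torsion \cite{Mu2}. That formula is proved by
expressing the torsion as a value of a Ruelle zeta function and applying
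functional equations which come from the Selberg trace formula. M\"uller and
Pfaff \cite{MP} later gave a more direct proof, in which the torsion is
compared with the $L^2$-torsion and the latter is computed from the Plancherel
formula and Kostant's theorem. Bismut, Ma and Zhang \cite{BMZ} developed a
local method based on Toeplitz operators. Both papers prove much more than is
needed here. The estimate \eqref{small} is proved in \cite[Section 4]{MaM} by
an induction along a filtration of the lattice by eigenspaces of a torus, a
further argument for the zero weight space, and a summation over primes of
several types. Pfaff and Raimbault \cite{PR} noted that the corresponding
estimate is easier for Bianchi groups, where the algebra is split.

We prove both statements from general facts, as follows. The alternating sum is
a second difference, with respect to $j$, of logarithms of determinants of
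shifted connection Laplacians on the bundles of spin $j$ over $X$. By the
maximum principle, a linear inequality between characters of $\SU(2)$ implies
the same inequality between the heat traces of these bundles. The inequality
$|\sin j\phi|\le j|\sin\phi|$ then reduces the required estimates for all $j$
to the usual heat expansion for $j=0$ and $j=1$.

For \eqref{small}, we note that $|H^1|$ and $|H^3|$ divide the determinant of
every element of the augmentation ideal of $\Z[\Gamma]$, and that a determinant
does not depend on the lattice. It is therefore enough to write down, for each
prime $p$, one element whose determinant has small $p$-adic valuation. For
almost all $p$ we take $(u-1)+(v-1)^{2k}$, where $u$ and $v$ are opposite
unipotents in the $p$-adic closure of $\Gamma$. For the remaining $p$ we take a
finite difference version of the Casimir element.

Several ingredients are borrowed. The link between torsion invariants and
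integral cohomology is due to Cheeger \cite{Ch}, and Kuga's formula is also the
starting point of \cite{Mu2} and \cite{MP}. The positivity in Lemma
\ref{positive} is a form of the Feynman--Kac description of a heat trace as an
average of traces of holonomies (compare \cite[Section 8]{BP}). It is related
to the semigroup domination used in \cite{MP}, and large representations were
studied by way of the principal bundle in \cite{ST}. The passage to invariants
and coinvariants, and the use of unipotents at good primes and of the Lie
algebra at ramified ones, come from \cite{MaM}. The Casimir element plays the
same role as in the usual proof of Whitehead's lemma. What we add is the
uniform estimate of Proposition \ref{uniform} and the two determinants of
Proposition \ref{divides}.

Sections \ref{sec-torsion} and \ref{sec-heat} contain the analysis, and
sections \ref{sec-groups} and \ref{sec-bounds} the arithmetic. The theorems are
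proved in section \ref{sec-proof}. We quote four general results, each stated
where it is used: Kuga's formula, the Cheeger--M\"uller theorem, the first two
terms of the heat expansion, and strong approximation.

\section{Analytic torsion and cohomology}\label{sec-torsion}

Put $K=\SU(2)$ and $Y=\Gamma\bs\SL(2,\C)$, so that $Y$ is a compact principal
$K$-bundle over $X$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices,
and let $\rho_n$ denote the action of $\mathfrak{sl}(2,\C)$ on
$V_n=S^n(\C^2)$. Recall that
\begin{equation}\label{casimir}
\sum_{\mu=1}^3\rho_n(\sigma_\mu)^2=n(n+2).
\end{equation}
The elements $P_\mu=\sigma_\mu/2$ form an orthonormal basis of the tangent
space $\pg$ of $\bH^3$ at the base point. We also view them as vector fields on
$Y$.

For an integer $j\ge0$ let $\nu_j$ be the unitary representation of $K$ on
$V_{2j}$, let $\chi_j$ be its character, and let $E_j\to X$ be the associated
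Hermitian bundle. Its sections are the functions $f\colon Y\to V_{2j}$ with
$f(y\kappa)=\nu_j(\kappa)^{-1}f(y)$ for $\kappa\in K$. Differentiation along
the $P_\mu$ defines a unitary connection $\nabla$ on $E_j$, and the nonnegative
operator $B_j=\nabla^*\nabla$ acts on such functions as $-\sum_\mu P_\mu^2$.

For a positive Laplace type operator $A$ on a complex bundle we write
$\log\det A=-\frac{d}{ds}\Tr A^{-s}\big|_{s=0}$.

\begin{prop}\label{difference}
Let $k\ge3$. For $j=k-1,k,k+1$ put
\[
a_j=2k(k+1)-j(j+1),\qquad \delta_j=\log\det(B_j+a_j).
\]
Then $a_j\ge k^2/3$, and for every $\Gamma$-stable lattice $M_{2k}$ we have
\[
\sum_{q=1}^3(-1)^q\log|H^q(X,\cM_{2k})|=\delta_{k+1}-2\delta_k+\delta_{k-1}.
\]
\end{prop}

\begin{proof}
We have $a_j\ge a_{k+1}=(k+1)(k-2)\ge k^2/3$.

The flat bundle $\cM_{2k}\otimes\R$ is canonically isomorphic to $E_k$, and we
give it the metric of $E_k$. The $q$-forms with values in it are the
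$K$-equivariant functions $Y\to\Lambda^q\pg^*\otimes V_{2k}$. Kuga's formula
(\cite[Section 6]{MM}, \cite[Chapter II, Section 2]{BW}) states that their
Hodge Laplacian is
\[
\Delta_q=-\Omega+\rho_{2k}(\Omega),\qquad
\Omega=\sum_\mu P_\mu^2-\sum_\mu(iP_\mu)^2.
\]
Here $\Omega$ is the Casimir element of the real Lie algebra
$\mathfrak{sl}(2,\C)$, and in the first term it acts by differentiation on $Y$.
By \eqref{casimir}, $\rho_{2k}(\Omega)=2k(k+1)$, and the vertical operator
$\sum_\mu(iP_\mu)^2$ acts on sections of $E_j$ as $-j(j+1)$. So a summand
$\nu_j$ of $\Lambda^q\pg^*\otimes V_{2k}$ contributes a summand $B_j+a_j$ to
$\Delta_q$. By the Clebsch--Gordan rule, $\Lambda^q\pg^*\otimes V_{2k}$ is
$\nu_k$ for $q=0,3$ and $\nu_{k-1}\oplus\nu_k\oplus\nu_{k+1}$ for $q=1,2$.
Hence all $\Delta_q$ are invertible, the groups $H^q=H^q(X,\cM_{2k})$ are
finite, $H^0=0$, and
\begin{equation}\label{weighted}
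\sum_{q=0}^3(-1)^qq\log\det\Delta_q=\delta_{k+1}-2\delta_k+\delta_{k-1}.
\end{equation}

Next, triangulate $X$ and split the group of $\cM_{2k}$-valued $q$-cochains as
$Z^q\oplus S^q$, where $Z^q$ is the group of cocycles. The coboundary
$S^{q-1}\to Z^q$ is injective with cokernel $H^q$, so its determinant is
$\pm|H^q|$. The Reidemeister torsion of $\cM_{2k}\otimes\R$ is the alternating
product of the absolute values of these determinants, namely
$\prod_q|H^q|^{(-1)^{q+1}}$.

The Cheeger--M\"uller theorem \cite[Theorem 1]{Mu1} applies to any acyclic flat
real bundle, with holonomy of determinant $\pm1$, on a closed oriented manifold
of odd dimension. It states that the Reidemeister torsion equals
$\prod_q(\det_\R\Delta_q)^{(-1)^{q+1}q/2}$, where eigenvalues are counted with
their real multiplicities. In our case $\det_\R\Delta_q=(\det\Delta_q)^2$, so
the left side of \eqref{weighted} is $\sum_q(-1)^q\log|H^q|$.
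\end{proof}

\section{Bounds for heat traces}\label{sec-heat}

We need to control $\theta_j(t)=\Tr e^{-tB_j}$ uniformly in $j$. The following
lemma allows us to compare different values of $j$.

\begin{lem}\label{positive}
If a finite real linear combination $\sum_jc_j\chi_j$ is nonnegative on $K$,
then $\sum_jc_j\theta_j(t)\ge0$ for all $t>0$.
\end{lem}

\begin{proof}
Give $K$, and hence the fibres of $Y\to X$, volume one. The kernel of
$e^{-tB_j}$ is a smooth $\End(V_{2j})$-valued function $Q_j(t;y,z)$ on
$Y\times Y$ with
\[
Q_j(t;y,z\kappa)=Q_j(t;y,z)\nu_j(\kappa),\qquad
\theta_j(t)=\int_Y\tr Q_j(t;y,y)\,dy.
\]
It suffices to show that $Q=\Re\sum_jc_j\tr Q_j$ is nonnegative.

Let $f\ge0$ be a smooth function on $Y$. The columns of the matrix
$f_j(y)=\int_Kf(y\kappa)\nu_j(\kappa)\,d\kappa$ are sections of $E_j$, and
$(e^{-tB_j}f_j)(y)=\int_YQ_j(t;y,z)f(z)\,dz$. Taking traces, we see that
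$w(t,y)=\int_YQ(t;y,z)f(z)\,dz$ extends continuously to $t=0$ and satisfies
\[
\partial_tw=\sum_\mu P_\mu^2w,\qquad
w(0,y)=\int_Kf(y\kappa)\sum_jc_j\chi_j(\kappa)\,d\kappa\ge0.
\]
Let $\varepsilon>0$ and $w_\varepsilon=w+\varepsilon t$. If the minimum of
$w_\varepsilon$ on $[0,T]\times Y$ were attained at a point with $t>0$, then
$\partial_tw_\varepsilon\le0$ and $P_\mu^2w_\varepsilon\ge0$ there. This is
impossible, because $(\partial_t-\sum_\mu P_\mu^2)w_\varepsilon=\varepsilon$.
Hence $w_\varepsilon\ge0$, and so $w\ge0$. As $f\ge0$ was arbitrary, $Q\ge0$.
\end{proof}

Define $r_j(t)$ by
\begin{equation}\label{remainder}
\theta_j(t)=(2j+1)\vol(X)(4\pi t)^{-3/2}e^{-t}+r_j(t).
\end{equation}

\begin{prop}\label{uniform}
Uniformly for $j\ge1$ and $t>0$ we have
\[
|r_j(t)-r_{j-1}(t)|\ll j^2t^{1/2},\qquad |r_j(t)|\ll j^3t^{1/2}.
\]
\end{prop}

\begin{proof}
For a fixed unitary connection on a bundle of rank $d$ over a closed
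$3$-manifold with scalar curvature $S$, the heat expansion
\cite[Section 4.1]{Gi} begins
\[
\Tr e^{-t\nabla^*\nabla}
=\frac{d}{(4\pi t)^{3/2}}\int\Bigl(1+\frac{tS}{6}\Bigr)+O(t^{1/2}),
\qquad t\to0.
\]
We apply this to $E_0$ and $E_1$ only. Since $S=-6$, it shows that $r_0(t)$ and
$r_1(t)$ are $O(t^{1/2})$ for $t\le1$. The same holds for $t\ge1$, where both
are bounded.

At an element of $K$ with eigenvalues $e^{\pm i\phi}$ we have
$2\chi_0-\chi_j+\chi_{j-1}=4\sin^2j\phi$. Since
$|\sin j\phi|\le j|\sin\phi|$, it follows that
\[
0\le2\chi_0-\chi_j+\chi_{j-1}\le j^2(3\chi_0-\chi_1).
\]
By Lemma \ref{positive}, these inequalities remain true with $\theta$ in place
of $\chi$. The main terms in \eqref{remainder} cancel, and we are left with
\[
0\le2r_0-r_j+r_{j-1}\le j^2(3r_0-r_1).
\]
This gives the first estimate. Summing it over $j$ gives the second.
\end{proof}

\section{Arithmetic groups and their completions}\label{sec-groups}

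Let $n=2k\ge2$. We first fix a rational structure on $V_n$. Let $D^0$ be the
space of elements of trace zero in $D$, and put $\ho^0=\ho\cap D^0$. Let $W$ be
the $F$-vector space of forms of degree $k$ on $D^0$, modulo multiples of the
reduced norm. The norm one group $D^1$ acts on $W$ through conjugation, and its
Lie algebra $D^0$ acts by derivations. Over any field which splits $D$,
evaluation at
$\left(\begin{smallmatrix}xy&-x^2\\y^2&-xy\end{smallmatrix}\right)$ identifies
$W$ equivariantly with the binary forms of degree $n$. In particular
\[
W\otimes_\Q\R=W\otimes_F\C\cong V_n.
\]
Let $L\subset W$ be the group generated by the products of $k$ linear forms
which map $\ho^0$ into $\cO_F$. It is a lattice, stable under both $\ho^1$ and
$\rho_n(\ho^0)$. In particular, $\Gamma$-stable lattices exist.

For a rational prime $p$ we write $F_p$, $D_p$, $\ho_p$, $W_p$, $L_p$ for the
tensor products over $\Z$ with $\Z_p$, and $\Gamma_p$ for the closure of
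$\Gamma$ in $\ho_p^1$.

\begin{lem}\label{level}
There is a positive integer $N$, independent of $n$, with the following
properties.
\begin{enumerate}
\item If $p\nmid N$, there is an isomorphism of $F_p$-algebras
$D_p\cong M_2(F_p)$ under which $\Gamma_p$ contains $\SL(2,\Z)$.
\item If $p\mid N$, then $\Gamma_p$ contains $\exp(2N\ho_p^0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $D$ splits at the infinite place, the strong approximation theorem
\cite[Th\'eor\`eme III.4.3]{Vig} says that $D^1$ is dense in its group of
finite adelic points. Hence $\ho^1$ is dense in $\prod_p\ho_p^1$. The closure
of $\Gamma$ in this product has finite index, so it is open. Therefore
$\Gamma_p=\ho_p^1$ and $\ho_p\cong M_2(\cO_F\otimes\Z_p)$ for all but finitely
many $p$, and $\Gamma_p$ is open for every $p$. Take for $N$ a high power of
the product of the exceptional primes.
\end{proof}

\section{Bounds for the first and third cohomology}\label{sec-bounds}

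Let $M$ be any $\Gamma$-stable lattice in $V_n$; it need not be contained in
$W$. Let $\cM$ be its local system, and let $h$ denote either $|H^1(X,\cM)|$ or
$|H^3(X,\cM)|$.

\begin{lem}\label{determinant}
Let $\alpha=\sum_ic_ig_i\in\Z[\Gamma_p]$ with $\sum_ic_i=0$. Then the
determinant of $\alpha$ on the $\Q_p$-vector space $W_p$ lies in $h\Z_p$.
\end{lem}

\begin{proof}
The determinant is continuous in the $g_i$ and $h\Z_p$ is closed, so we may
assume that $g_i\in\Gamma$. It is then equal to the determinant of $\alpha$ on
the $\Q$-vector space $W$, hence to its determinant on the real vector space
$V_n=M\otimes\R$. This is an integer, which we may assume to be nonzero. Its
absolute value is the order of both $M/\alpha M$ and $\alpha^{-1}M/M$.

By Poincar\'e duality, $H^3(X,\cM)$ is the group of coinvariants $M_\Gamma$.
Since $H^*(X,\cM\otimes\R)=0$, the long exact sequence of
$0\to M\to V_n\to V_n/M\to0$ gives $H^1(X,\cM)\cong(V_n/M)^\Gamma$. The element
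$\alpha$ acts on both groups as $\sum_ic_i=0$. So the first is a quotient of
$M/\alpha M$, and the second is a subgroup of $\alpha^{-1}M/M$.
\end{proof}

\begin{prop}\label{divides}
There is a positive integer $c$, independent of $n$ and $M$, such that $h$
divides
\[
(n!)^4\,\bigl(c\,n(n+2)\bigr)^{6(n+1)}.
\]
\end{prop}

\begin{proof}
We show that $h$ divides the first factor in $\Z_p$ if $p\nmid N$, and the
second if $p\mid N$.

Let $p\nmid N$. As a representation of $\SL(2,\Z)\subset\Gamma_p$, the space
$W_p$ is the sum of two copies of the space of binary forms of degree $n$ over
$\Q_p$, which has the basis $e_i=x^{n-i}y^i$, $0\le i\le n$. Let
$u,v\in\SL(2,\Z)$ act by the substitutions $y\mapsto x+y$ and $x\mapsto x+y$,
respectively, and put
\[
\alpha=(u-1)+(v-1)^n.
\]
We have $(u-1)e_i=ie_{i-1}$ plus terms of lower index, and
$(v-1)e_i=(n-i)e_{i+1}$ plus terms of higher index. Thus $(v-1)^n$ sends $e_0$
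to $n!\,e_n$ and kills the other $e_i$. The matrix which expresses
$\alpha e_1,\dots,\alpha e_n,\alpha e_0$ in terms of $e_0,\dots,e_n$ is
therefore triangular, with diagonal entries $1,2,\dots,n,n!$. So the
determinant of $\alpha$ on $W_p$ is $(n!)^4$, and Lemma \ref{determinant}
applies.

Let $p\mid N$. Fix a standard basis $1,z_1,z_2,z_3$ of the quaternion algebra
$D$, and an integer $b\ge1$ such that $\xi_\mu=bz_\mu$ and
$\eta_\mu=bz_\mu^{-1}$ lie in $\ho^0$. Over $\C$, the $z_\mu$ are
simultaneously conjugate to scalar multiples of the $\sigma_\mu$, and
$\sigma_\mu^{-1}=\sigma_\mu$. Hence \eqref{casimir} gives
\[
\sum_{\mu=1}^3\rho_n(\xi_\mu)\rho_n(\eta_\mu)=\omega,\qquad
\omega=b^2n(n+2).
\]
Put $m=2N\omega$ and
\[
\alpha=\sum_{\mu=1}^3\bigl(\exp(m\xi_\mu)-1\bigr)
\bigl(\exp(m\eta_\mu)-1\bigr)\in\Z[\Gamma_p].
\]
Since $2p\mid m$, we have $m^\ell/\ell!\in\frac12m^2\Z_p$ for all $\ell\ge2$.
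For $\xi\in\ho^0$, the element $\exp(m\xi)$ therefore acts on $L_p$ as
\[
\exp(m\rho_n(\xi))\equiv1+m\rho_n(\xi)\pmod{\tfrac12m^2\End(L_p)}.
\]
It follows that $\alpha$ acts as $m^2\omega$ modulo $\frac12m^3\End(L_p)$. As
$\frac12m^3=Nm^2\omega$ and $p\mid N$, it acts as $m^2\omega$ times an
automorphism of $L_p$. Its determinant is thus a unit times
$(m^2\omega)^{2(n+1)}$, which divides $m^{6(n+1)}$. Lemma \ref{determinant} now
gives the assertion with $c=2Nb^2$.
\end{proof}

\section{Proof of the theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-alt}]
Let $k\ge3$ and $j\in\{k-1,k,k+1\}$. In this proof $\Gamma(s)$ is the Gamma
function. Multiplying \eqref{remainder} by $e^{-a_jt}$ and taking the Mellin
transform, we get
\[
\Tr(B_j+a_j)^{-s}
=\frac{(2j+1)\vol(X)}{(4\pi)^{3/2}}\,\frac{\Gamma(s-\frac32)}{\Gamma(s)}\,
(a_j+1)^{\frac32-s}
+\frac1{\Gamma(s)}\int_0^\infty r_j(t)e^{-a_jt}t^{s-1}\,dt.
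\]
By Proposition \ref{uniform} the integral is holomorphic for $\Re(s)>-1/2$.
Since $1/\Gamma(s)=s+O(s^2)$ and $\Gamma(-3/2)=4\sqrt\pi/3$, we obtain
\begin{equation}\label{delta}
\delta_j=-\frac{\vol(X)}{6\pi}\,g(j)-R_j,\qquad
R_j=\int_0^\infty r_j(t)e^{-a_jt}\,\frac{dt}{t},
\end{equation}
where
\[
g(x)=(2x+1)\beta(x)^{3/2},\qquad \beta(x)=2k(k+1)+1-x(x+1).
\]
On the interval $[k-1,k+1]$ we have $\beta(x)=k^2+O(k)$, and so
\[
g''(x)=-9(2x+1)\beta(x)^{1/2}+\tfrac34(2x+1)^3\beta(x)^{-1/2}=-12k^2+O(k).
\]
By the mean value theorem,
\begin{equation}\label{mainterm}
g(k+1)-2g(k)+g(k-1)=-12k^2+O(k).
\end{equation}
For $j=k,k+1$ we have $a_{j-1}=a_j+2j$, and therefore
\[
R_j-R_{j-1}=\int_0^\infty
\Bigl(r_j(t)-r_{j-1}(t)+(1-e^{-2jt})\,r_{j-1}(t)\Bigr)e^{-a_jt}\,\frac{dt}{t}.
\]
Proposition \ref{uniform}, together with $0\le1-e^{-2jt}\le2jt$ and
$a_j\ge k^2/3$, yields
\begin{equation}\label{error}
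|R_j-R_{j-1}|\ll\int_0^\infty\bigl(k^2t^{1/2}+k^4t^{3/2}\bigr)e^{-k^2t/3}\,
\frac{dt}{t}\ll k.
\end{equation}
By \eqref{delta}, \eqref{mainterm} and \eqref{error},
\[
\delta_{k+1}-2\delta_k+\delta_{k-1}=\frac2\pi\vol(X)k^2+O(k),
\]
and the theorem follows from Proposition \ref{difference}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Taking logarithms in Proposition \ref{divides} gives \eqref{small}, with a
constant independent of the lattice. Adding the terms of degree $1$ and $3$ to
the formula of Theorem \ref{thm-alt}, we find
\[
\log|H^2(X,\cM_{2k})|=\frac2\pi\vol(X)k^2+O(k\log k),
\]
which implies \eqref{limit}.
\end{proof}

\end{document}
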